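# Cube-root cascade and exact photonic currents in strongly driven resonator lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the photonic currents of strongly driven Kerr cavity lattices from the full quantum master equation. The repulsive interaction, the hopping, the detuning and the nonzero bulk loss are arbitrary. For a lattice with imprinted laser phases, we show that the exact current differs from the mean-field current by at most $21J$ at high filling, where $J$ is the hopping. For a lattice driven at one edge and drained at the other, we prove that every steady state follows a cascade in which the amplitude of each column is proportional to the cube root of the preceding one. The error bound is independent of the drive $F$, the lattice size and the drain rate. It follows that the current through $N$ columns grows as $F^{2/3^N}$ and that light penetrates only of order $\ln\ln F$ columns. We also obtain the entire strong-drive Zeno crossover in closed form. Its optimal drain rate is $2\sqrt3$ times the Kerr shift of the drain cavities.

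## I. Introduction

Coupled nonlinear resonators make it possible to study how interacting photons flow through a medium [1], and transmission through superconducting chains has been measured [2,3]. The standard description is the driven–dissipative Bose–Hubbard model. Its steady state is not a Gibbs state, and its classical equations can have several attractors. Even at large photon number it is therefore not evident which current the quantum system carries.

Mertz, Vasić, Hartmann and Hofstetter [4] analyzed two ways of producing a current in this model, using the Gross–Pitaevskii and Gutzwiller approximations. With phases imprinted by the lasers, a scheme due to Hartmann [5], they found a current growing as $F^{2/3}$ at large drive $F$. With a source at one edge and a drain at the other, they found a current that is nearly independent of $F$. It is largest when the drain rate is comparable to the hopping, where the quantum Zeno regime begins. They left a treatment beyond mean field open.

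Edge-driven chains have also been studied with matrix product operators [6] and with classical or semiclassical simulations [7–9]. In particular, Ferrari et al. [9] observed a strongly driven regime in which the output hardly grows with $F$. Susanto [10] expanded static solutions of the lossless classical chain at large amplitude. Exact steady states are known for a single cavity [11] and for integrable spin chains [12,13]. Rigorous work on bosonic systems has given moment bounds and locality estimates [14–16], as well as bounds on the ground-state energy of the driven lattice [17]. To our knowledge, none of this work determines the current of the interacting quantum lattice analytically.

Here we do so at strong drive for both setups of Ref. [4], without factorizing correlations or truncating the Fock space. Our main result is Theorem 2, which locates the source–drain steady state column by column. It yields the dependence of the transmitted current on the drive and on the drain rate, including the prefactors.

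Section II defines the model and the two setups. Section III develops the operator inequalities that we use. Section IV treats phase imprinting and then the source–drain setup. Section V summarizes the results and their limits.

## II. The model

We consider a square lattice of $N$ columns, labeled $d=0,\dots,N-1$. Each column is a ring of $W\ge3$ sites. In the frame of the laser,

$$
H=\sum_x\Big[-\Delta n_x+\frac U2n_x(n_x-1)+F_xa_x^\dagger+F_x^*a_x\Big]-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+a_y^\dagger a_x),\tag{1}
$$

with $n_x=a_x^\dagger a_x$, $U,J>0$ and real $\Delta$. Observables evolve under

$$
\mathcal L^\dagger O=i[H,O]+\sum_x\gamma_x\Big(a_x^\dagger Oa_x-\tfrac12\{n_x,O\}\Big),\qquad \gamma_x\ge\gamma_b>0.\tag{2}
$$

The current from a site $x$ to a neighbor $y$ is $2J\,\mathrm{Im}\langle a_x^\dagger a_y\rangle$.

For **phase imprinting**, the lattice is periodic in both directions, with $N\ge3$ and $N\Phi\in2\pi\mathbb Z$. In column $d$,

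$$
F_x=Fe^{i\Phi d},\qquad \gamma_x=\gamma_b.\tag{3}
$$

For the **source–drain setup**, the lattice is open in the direction of transport, with $N\ge2$. In column $d$,

$$
F_x=-F\delta_{d,0},\qquad \gamma_x=\gamma_b+\gamma\,\delta_{d,N-1},\qquad F,\gamma\ge0.\tag{4}
$$

The minus sign is a choice of laser phase. We write $\Gamma=\gamma_b+\gamma$ for the total loss rate of the drain.

A steady state is a density matrix that solves the stationary master equation entry by entry in the Fock basis. All our results hold for every steady state, so uniqueness is not needed. The letters $c,C$ denote positive constants that depend only on $U,J,\Delta,\gamma_b$ and may change from line to line.

## III. Methods

We use Lyapunov operators [18], built from the energy relative to a reference field as in classical stability theory [19]. We localize them with exponential weights, as is done for number moments in Refs. [15,16]. The additional step is to take a square root of the local energy, which closes the estimates on second moments.

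**Steady states.** Let $\pi_k$ be the probability of finding $k$ photons in total, and let $\|F\|^2=\sum_x|F_x|^2$. In a steady state, the loss and drive fluxes between $k$ and $k+1$ photons cancel. The loss flux is at least $\gamma_b(k+1)\pi_{k+1}$. By the Cauchy–Schwarz inequality, the drive flux is at most $2\|F\|\sqrt{(k+1)\pi_k\pi_{k+1}}$. Hence

$$
\pi_{k+1}\le\frac{4\|F\|^2}{\gamma_b^2(k+1)}\,\pi_k,
$$

and all moments are finite. The same bound holds for the steady states of the model truncated at a maximal total photon number. These states thus have a limit point in trace norm as the cutoff grows, which proves that a steady state exists.

Let $\mathcal S$ be the space of vectors with all number moments finite. Operator inequalities are understood as inequalities between quadratic forms on $\mathcal S$. In a steady state, $\langle\mathcal L^\dagger O\rangle=0$ for polynomials $O$ and for bounded Hermitian operators that preserve $\mathcal S$.

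**Displaced operators.** For any complex numbers $\alpha_x$, put

$$
b_x=a_x-\alpha_x,\qquad m_x=b_x^\dagger b_x,\qquad A_x=|\alpha_x|.
$$

Equation (2) keeps its form, with jump operators $b_x$ and Hamiltonian

$$
H'=\sum_xh_x+\sum_{\langle x,y\rangle}t_{xy},\qquad t_{xy}=-J(b_x^\dagger b_y+\mathrm{h.c.}),\tag{5}
$$

$$
h_x=Uq_x-\Delta m_x+r_xb_x^\dagger+r_x^*b_x.
$$

Here $r_x$ is the residual of the Gross–Pitaevskii equation,

$$
r_x=\Big(UA_x^2-\Delta-\frac{i\gamma_x}2\Big)\alpha_x-J\sum_{y\sim x}\alpha_y+F_x.\tag{6}
$$

Omitting the site index, the interaction term is

$$
q=\tfrac12b^{\dagger2}b^2+(\alpha^*b^\dagger b^2+\mathrm{h.c.})+2A^2m+\tfrac12(\alpha^{*2}b^2+\mathrm{h.c.}).
$$

The dissipator of a mode multiplies a normally ordered monomial of degree $k$ in that mode by $-k\gamma_x/2$. It therefore maps $q$ to $-\gamma_xp$, where

$$
p=b^{\dagger2}b^2+\tfrac32(\alpha^*b^\dagger b^2+\mathrm{h.c.})+2A^2m+\tfrac12(\alpha^{*2}b^2+\mathrm{h.c.}).
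$$

Rotate the phase of $b$ so that $\alpha=A$, and set $X=b+b^\dagger$ and $Y=i(b^\dagger-b)$. Normal ordering verifies the identities

$$
q=\tfrac12\big(m+AX-\tfrac12\big)^2+A^2m-\tfrac12A^2-\tfrac18,
$$

$$
p=Z^2+\tfrac1{16}A^2Y^2+\tfrac34A^2m-\tfrac58A^2-\tfrac14,\qquad Z=m+\tfrac34AX-\tfrac12.\tag{7}
$$

Since $X^2,Y^2\le4m+2$, both $q$ and $p$ are comparable to $P=m^2+A^2m$. With absolute constants,

$$
cP-C(1+A^2)\le q,\,p\le CP+C(1+A^2).\tag{8}
$$

We also use that a monomial $M$ of degree $k_x$ in $b_x,b_x^\dagger$ shifts each $m_x$ by a bounded amount. This gives

$$
\pm(zM+\mathrm{h.c.})\le C|z|\prod_x(m_x+1)^{k_x/2}.\tag{9}
$$

The $m_x$ commute, so the right-hand side can be estimated as a function of numbers.

**The square root of an energy.** The following lemma turns a bound on $\mathcal L^\dagger E$ into a steady-state bound on $\sqrt E$.

**Lemma.** *Let $E\ge0$ be a polynomial on a set of sites $\Lambda$, equal to $\frac12\sum_{x\in\Lambda}w_xb_x^{\dagger2}b_x^2$ plus terms of degree at most three, with all $w_x>0$. Let $Q$ be a nonnegative linear combination of $1$ and of operators $m_y$ with $y\notin\Lambda$. If*

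$$
\mathcal L^\dagger E\le-cE+Q(\sigma^2+E)^{1/2}
$$

*for numbers $c,\sigma>0$, then every steady state satisfies*

$$
c\,\big\langle(\sigma^2+E)^{1/2}-\sigma\big\rangle\le\langle Q\rangle.
$$

*Proof.* Let $\mathcal N=\sum_{x\in\Lambda}m_x$. By the Kato–Rellich theorem, $E$ is self-adjoint on $D(\mathcal N^2)$. For $t>0$, put $R=(t+\sigma^2+E)^{-1}$. If $R^{-1}\psi\in\mathcal S$, solving for the quartic term shows that $\psi\in D(\mathcal N^k)$ implies $\psi\in D(\mathcal N^{k+1/2})$. Thus $R$ preserves $\mathcal S$.

We apply Lindblad's product rule [20],

$$
\mathcal L^\dagger(O_1O_2)=(\mathcal L^\dagger O_1)O_2+O_1\mathcal L^\dagger O_2+\sum_x\gamma_x[b_x^\dagger,O_1][O_2,b_x],
$$

to $R^{-1}R=1$ and obtain

$$
\mathcal L^\dagger R=-R(\mathcal L^\dagger E)R+\sum_x\gamma_xR[E,b_x]^\dagger R[E,b_x]R.
$$

The sum is nonnegative, so stationarity gives $\langle R(\mathcal L^\dagger E)R\rangle\ge0$. The hypothesis then implies

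$$
c\langle ER^2\rangle\le\langle Q(\sigma^2+E)^{1/2}R^2\rangle.
$$

All factors here commute and are nonnegative. Multiply by $t^{1/2}$ and integrate, using $\int_0^\infty t^{1/2}(t+u)^{-2}dt=\pi/(2\sqrt u)$. The result is $c\langle E(\sigma^2+E)^{-1/2}\rangle\le\langle Q\rangle$. Finally, $E(\sigma^2+E)^{-1/2}\ge(\sigma^2+E)^{1/2}-\sigma$. ∎

## IV. Results

### A. Phase imprinting

In this setup all sites have the same reference density, and the total energy suffices. Bars denote lattice averages, and $j$ is the averaged current in the direction of increasing $d$. Define

$$
\omega=-\Delta-2J(1+\cos\Phi),\qquad D=\max(0,\Delta+4J)/U.
$$

The mean-field plane wave $\alpha_x=\alpha e^{i\Phi d}$ of Ref. [4] satisfies

$$
(U\nu+\omega-i\gamma_b/2)\,\alpha=-F,\qquad\nu=|\alpha|^2.\tag{10}
$$

**Theorem 1.** *Suppose that Eq. (10) has a solution with $\nu\ge\max(2,4D)$. For every lattice size and every $\gamma_b>0$, each steady state satisfies*

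$$
\bar m\le\tfrac32,\qquad|\bar n-\nu|\le11,\qquad|j-2J\nu\sin\Phi|\le21J.\tag{11}
$$

*Proof.* With this displacement, $r_x=0$ and $H'=U\sum_xq_x+H_2$. The quadratic part obeys $H_2\ge-UD\sum_xm_x$. Moreover,

$$
\mathcal L^\dagger H'=-\gamma_b\Big(U\sum_xp_x+H_2\Big).
$$

Let $\zeta$ be the lattice average of $\langle Z_x^2\rangle$. Stationarity and Eq. (7) give

$$
\zeta+\big(\tfrac34\nu-D\big)\bar m\le\tfrac58\nu+\tfrac14.
$$

By the assumption on $\nu$, it follows that $\zeta+\frac12\nu\bar m\le\frac34\nu$. Hence $\bar m\le3/2$ and $\zeta\bar m\le9\nu/32$.

Now rotate each $b_x$ so that $\alpha_x=A=\sqrt\nu$, and let $\delta$ be the average of $\langle b_x\rangle$. Averaging $\langle\mathcal L^\dagger b_x\rangle=0$ yields

$$
(\omega+2U\nu-i\gamma_b/2)\delta+U\nu\delta^*=-UV,\tag{12}
$$

where $V$ is the average expectation of

$$
b^\dagger b^2+2Am+Ab^2=\big(Z+\tfrac12+\tfrac54Ab^\dagger+\tfrac14Ab\big)b.
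$$

The Cauchy–Schwarz inequality and $A^2\ge2$ give

$$
|V|\le\sqrt{\zeta\bar m}+\tfrac12\sqrt{\bar m}+\tfrac54A\bar m+\tfrac14A\sqrt{\bar m(\bar m+1)}\le\tfrac{10}3A.
$$

Multiply Eq. (12) by $\delta^*$ and take the real part. Since $\omega\ge-UD$, we find $(\nu-D)|\delta|\le|V|$, so that $A|\delta|\le40/9$. Both $|\bar n-\nu|$ and $|j-2J\nu\sin\Phi|/(2J)$ are at most $2A|\delta|+\bar m<10.4$. ∎

For large $F$, Eq. (10) has a solution with $\nu=(F/U)^{2/3}+O(1)$. Therefore

$$
j=2J\sin\Phi\,(F/U)^{2/3}+O(1),\tag{13}
$$

uniformly in the lattice size. The mean-field law of Ref. [4] thus holds for the quantum lattice at every $U>0$.

### B. Source–drain setup

The dominant balance in Eq. (6) at strong drive is between the Kerr term and the field of the preceding column. We accordingly set $\alpha_{-1}=F/J$ and define

$$
U\alpha_d^3=J\alpha_{d-1}\quad(0\le d\le N-2),\qquad\Big(U|\alpha_{N-1}|^2-\frac{i\Gamma}2\Big)\alpha_{N-1}=J\alpha_{N-2}.\tag{14}
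$$

We take real roots in the first equation, and the second has a unique solution. Explicitly,

$$
\alpha_d=\sqrt{J/U}\;f^{1/3^{d+1}}\quad(d\le N-2),\qquad f=\frac{FU^{1/2}}{J^{3/2}}.\tag{15}
$$

This classical balance is elementary. What requires proof is that the quantum steady state selects it. Rare excursions near the source could in principle carry more photons than the entire population further downstream.

**Theorem 2 (cascade).** *There is a constant $K=K(U,J,\Delta,\gamma_b)\ge1$ such that, for all $F$, $\gamma$, $N$ and $W$, every steady state satisfies*

$$
\big\langle(a_x-\alpha_d)^\dagger(a_x-\alpha_d)\big\rangle\le K^{d+1}\tag{16}
$$

*at every site $x$ of column $d$.*

In particular, $|\langle a_x\rangle-\alpha_d|$ and $\big|\langle n_x\rangle^{1/2}-|\alpha_d|\big|$ are at most $K^{(d+1)/2}$, however large the drive.

*Proof.* We use units with $U=1$. Let $M_d$ be the maximum of the left side of Eq. (16) over column $d$, and let $M_{-1}=0$. It suffices to show that

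$$
M_d\le C(1+M_{d-1}).\tag{17}
$$

*Step 1: a local energy.* Fix a site $x_0$ in column $d$, and let $\Lambda$ consist of the columns $d,\dots,N-1$. Displace column $d$ by $\alpha_d$ and, if $d\ge1$, column $d-1$ by $\alpha_{d-1}$. Leave all other columns undisplaced. Write

$$
A=|\alpha_d|,\qquad\sigma=1+A^2,
$$

and let $\lambda$ be the loss rate of column $d$. Then $\gamma_x\ge\lambda\ge\gamma_b$ on $\Lambda$.

By Eqs. (6) and (14), the residual in column $d$ is $-(\Delta+2J+i\gamma_b/2)\alpha_d$, where the term with $\gamma_b$ is absent if $d=N-1$. The residual is $-J\alpha_d$ in column $d+1$ and zero beyond. Thus $|r_x|\le CA$ on $\Lambda$, uniformly in $\Gamma$.

Operators on $\Lambda$ evolve with the Hamiltonian $H_\Lambda+T$. Here $H_\Lambda$ contains the terms of Eq. (5) inside $\Lambda$. The input term is $T=\sum_xt_{x'x}$, where $x$ runs over column $d$ and $x'$ is its upstream neighbor. For $d=0$ we have $T=0$.

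Introduce the weights $w_x=e^{-\kappa|x-x_0|}$, using the graph distance and a small $\kappa\le1$ to be fixed below. They satisfy $\sum_xw_x^{1/2}\le C\kappa^{-2}$. In this proof $c,C$ do not depend on $\kappa$, whereas $C'$ may.

Orient every bond $e=(x\to y)$ in $\Lambda$, with the longitudinal bonds pointing downstream. Then $A_y\le A_x$, and we set $w_e=w_x$. Let $\mu_x=0$ in column $d$ and $\mu_x=\gamma_x$ beyond it. With all sums inside $\Lambda$, define

$$
E_0=\sum_xw_x(h_x+\mu_xm_x)+\sum_ew_et_e,\qquad G=\sum_xw_x(P_x+\mu_xm_x).
$$

The terms $\mu_xm_x$ will make the estimates uniform in the drain rate.

Since $m\le\kappa m^2+1/(4\kappa)$, we have

$$
S:=\sum_xw_x(m_x+\sigma)\le\kappa G+C'\sigma.\tag{18}
$$

The detuning, residual and hopping terms of $E_0$ lie between $-CS$ and $CS$. By Eq. (8), for small $\kappa$ we can therefore choose $E=E_0+C'\sigma$ such that

$$
cG+\sigma\le E\le CG+C'\sigma.\tag{19}
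$$

*Step 2: the drift of the energy.* We divide $\mathcal L^\dagger E$ into four contributions.

(i) Loss in column $d$ produces $-\lambda\sum w_xp_x$, summed over that column, plus $\lambda$ times linear and quadratic terms. By Eq. (8), this contribution is at most

$$
-c\lambda\sum_{x\in\text{column }d}w_xP_x+C\lambda S.
$$

(ii) For a site beyond column $d$, we combine its loss term with $i[H_\Lambda,w_x\mu_xm_x]$. Such a site is undisplaced, so $[q_x,m_x]=0$ and $p_x=m_x^2-m_x$. The combined term is

$$
w_x\big[-\gamma_xm_x^2-\gamma_x^2m_x+\gamma_x(b_x^\dagger B_x+B_x^\dagger b_x)\big].
$$

Here $B_x$ is a linear combination of $b_x$, the neighboring $b_y$ and $r_x$, with coefficients bounded by $C$. We use

$$
\gamma_x(b_x^\dagger B_x+B_x^\dagger b_x)\le\tfrac12\gamma_x^2m_x+2B_x^\dagger B_x
$$

and $\gamma_x\ge\lambda$. The sum over all these sites is then at most

$$
-\tfrac12\lambda\sum_{x\text{ beyond column }d}w_x(P_x+\mu_xm_x)+CS.
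$$

(iii) The remaining commutator with $H_\Lambda$ would vanish for constant weights. It equals

$$
\sum_{e=(x\to y)}(w_y-w_x)\,i[t_e,h_y]+\sum_{e,e'}w_{e'}\,i[t_e,t_{e'}].
$$

The second sum is local and quadratic, so it is at most $CS$. In the first sum, $i[t_e,h_y]=-iJb_x^\dagger[b_y,h_y]+\mathrm{h.c.}$ Omitting the site index,

$$
[b,h]=b^\dagger b^2+\alpha^*b^2+2\alpha m+2|\alpha|^2b+\alpha^2b^\dagger-\Delta b+r.\tag{20}
$$

Equation (9), Young's inequality and $A_y\le A_x$ give

$$
\pm i[t_e,h_y]\le C(m_x+1)^{1/2}\big[(m_y+1)^{3/2}+A_y^2(m_y+1)^{1/2}+A\big]\le C(P_x+P_y+\sigma).
$$

Because $|w_y-w_x|\le2\kappa\min(w_x,w_y)$, contribution (iii) is at most $C\kappa G+C'\sigma$.

(iv) To bound the input $i[T,E]$, put $u_x=m_{x'}+1$ for $x$ in column $d$. Only $h_x$ and the bonds at $x$ fail to commute with $t_{x'x}$. Let $y$ run over the neighbors of $x$ in $\Lambda$. Equations (9) and (20) give

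$$
\begin{aligned}
i[t_{x'x},E]&\le Cw_xu_x^{1/2}\Big[(m_x+1)^{3/2}+A^2(m_x+1)^{1/2}+A+\sum_y(m_y+1)^{1/2}\Big]\\
&\le\kappa w_x\Big[(m_x+1)^2+A^2(m_x+1)+\sum_y(m_y+1)\Big]+C'w_xu_x(m_x+\sigma).
\end{aligned}
$$

Since $w_xm_x^2\le G$, we have $w_xm_x\le w_x^{1/2}G^{1/2}$. Summing over the column yields

$$
i[T,E]\le C\kappa G+C'Q(\sigma+G^{1/2}),\qquad Q=1+\sum_{x\in\text{column }d}w_x^{1/2}u_x.
$$

For $d=0$ we take $Q=1$. In either case $Q$ involves only sites outside $\Lambda$, and $\langle Q\rangle\le C'(1+M_{d-1})$.

Adding the four contributions and using Eq. (18), we obtain

$$
\mathcal L^\dagger E\le-c\lambda G+(1+\lambda)(C\kappa G+C'\sigma)+C'Q(\sigma+G^{1/2}).
$$

Since $\lambda\ge\gamma_b$, we can now fix $\kappa$, depending only on $J,\Delta,\gamma_b$, so that the first term absorbs the term $(1+\lambda)C\kappa G$. Equation (19) gives $G\ge cE-C'\sigma$. Together with the operator monotonicity of the square root, it also gives $G^{1/2}\le CE^{1/2}$. As $Q\ge1$ commutes with both $G$ and $E$, we conclude that

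$$
\mathcal L^\dagger E\le\lambda\big[-cE+C'Q(\sigma^2+E)^{1/2}\big].\tag{21}
$$

*Step 3: return to the photon number.* The Lemma applies to Eq. (21), and the factor $\lambda$ cancels:

$$
\big\langle(\sigma^2+E)^{1/2}-\sigma\big\rangle\le C'(1+M_{d-1}).
$$

We have $w_{x_0}=1$, and both $\sigma m_{x_0}$ and $m_{x_0}^2$ are at most $P_{x_0}$. Equation (19) therefore implies $\sigma^2+E\ge(\sigma+cm_{x_0})^2$ for a sufficiently small $c$. Taking square roots gives

$$
c\langle m_{x_0}\rangle\le C'(1+M_{d-1}).
$$

This proves Eq. (17), and iteration proves Eq. (16). ∎

The geometry enters only through the bounded coordination number and the summability of the weights. The proof therefore also covers chains, higher-dimensional slabs and uniformly bounded site-dependent detunings. Moreover, for $\gamma_b\le U$ the constants $c,C$ in the proof are independent of $\gamma_b$. One can take $\kappa\propto\gamma_b$, and $C'$ is bounded by a power of $1/\kappa$. Thus $K$ grows at most polynomially as $\gamma_b\to0$.

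**The transmitted current.** From now on, bars denote column averages and $\gamma_d$ is the loss rate of column $d$. By the continuity equation, the current per row entering column $d$ is

$$
j_d=\sum_{d'\ge d}\gamma_{d'}\bar n_{d'}.
$$

The transmitted current is $j_{\rm out}=j_{N-1}=\Gamma\bar n_{N-1}$. For $d\ge1$, the Cauchy–Schwarz inequality gives $j_d\le2J(\bar n_{d-1}\bar n_d)^{1/2}$. Combining this with $\gamma_d\bar n_d\le j_d$, we find

$$
j_d\le\frac{4J^2}{\gamma_d}\,\bar n_{d-1}.\tag{22}
$$

**Theorem 3 (Zeno crossover).** *Fix $N\ge2$. Let $\beta=\alpha_{N-2}$, and let $\nu$ be the positive root of*

$$
\nu\big(U^2\nu^2+\Gamma^2/4\big)=J^2\beta^2.
$$

*As $F\to\infty$, every steady state satisfies*

$$
j_{\rm out}=\Gamma\nu\,\big[1+O(\beta^{-1/5})\big],\tag{23}
$$

*uniformly in the drain rate $\gamma\ge0$ and the width $W$.*

*Proof.* Set $U=1$ and write $\bar n=\bar n_{N-1}$. Constants may now depend on $N$.

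If $\Gamma\le\beta^{4/5}$, then $\nu\ge c\beta^{2/5}$. Theorem 2 gives $\bar n^{1/2}=\nu^{1/2}+O(1)$, and Eq. (23) follows.

Suppose now that $\Gamma\ge\beta^{4/5}\ge1$. Then $\nu/\Gamma\le C\beta^{-2/5}$, so

$$
\nu=\frac{4J^2\beta^2}{\Gamma^2}\big[1+O(\beta^{-4/5})\big].
$$

Equation (22) and Theorem 2 give the required upper bound,

$$
\bar n\le\frac{4J^2\beta^2}{\Gamma^2}\big[1+O(\beta^{-1})\big].
$$

In particular, $\tau:=(\bar n/\Gamma)^{1/2}\le C\beta^{-1/5}$.

For the lower bound, consider a drain site with operators $a$ and $n$. Define

$$
\varphi(n)=\frac{\Gamma}{\Gamma+n},\qquad\chi(n)=n\,[\varphi(n-1)-\varphi(n)],\qquad\chi(0)=0.
$$

The operator $\varphi(n)a$ is bounded, and direct calculation gives

$$
\begin{aligned}
\mathcal L^\dagger(\varphi a)={}&\big[-\tfrac12\Gamma\varphi+\Gamma\chi-i(n-\Delta)\varphi\big]a\\
&+iJ\sum_y\big\{(\varphi-\chi)a_y+[\varphi(n)-\varphi(n+1)]a^2a_y^\dagger\big\},
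\end{aligned}
$$

where $y$ runs over the neighbors of the site. The functions $1-\varphi=n\varphi/\Gamma$ and $\chi$ lie between $0$ and $\min(1,n/\Gamma)\le\sqrt{n/\Gamma}$. The operator $[\varphi(n)-\varphi(n+1)]a^2$ maps $|n\rangle$ to a multiple of $|n-2\rangle$ whose modulus obeys the same bound.

Take the steady-state expectation, average over the drain, and apply the Cauchy–Schwarz inequality to each error term. This gives

$$
\Big|\frac\Gamma2\,\bar a_{N-1}-iJ\bar a_{N-2}\Big|\le C(1+\Gamma\tau)\,\bar n^{1/2}+C\tau\,\bar n_{N-2}^{1/2}\le C\beta^{4/5}.
$$

By Theorem 2, $\bar a_{N-2}=\beta+O(1)$. Hence

$$
\bar n\ge|\bar a_{N-1}|^2\ge\frac{4J^2\beta^2}{\Gamma^2}\big[1-C\beta^{-1/5}\big].\qquad∎
$$

To display the crossover, define $\nu_0=(J/U)f^{2/3^N}$ and $g=\Gamma/(U\nu_0)$. Equation (23) becomes

$$
j_{\rm out}=U\nu_0^2\,g\,y(g)\,[1+o(1)],\qquad y^3+\tfrac14g^2y=1,\tag{24}
$$

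where $y=\nu/\nu_0$. This curve is independent of the detuning, the bulk loss and the width. At a fixed drain rate, $g\to0$ and $y\to1$, so that

$$
j_{\rm out}=\Gamma\,\frac JU\,f^{2/3^N}\,[1+o(1)].\tag{25}
$$

For $g\gg1$ one obtains the Zeno tail $j_{\rm out}\simeq4J^2\beta^2/\Gamma$.

Since $(gy)^2=4y(1-y^3)$, the curve has a single maximum, at $y=4^{-1/3}$, and it vanishes at both ends. The error in Eq. (23) is uniform in $\Gamma$. The optimum of the exact current therefore satisfies

$$
\Gamma_{\rm opt}\simeq2\sqrt3\,U\bar n_{N-1}\simeq2^{1/3}\sqrt3\,J\,f^{2/3^N},\qquad j_{\max}\simeq2^{-1/3}\sqrt3\,\frac{J^2}U\,f^{4/3^N},\tag{26}
$$

where $\simeq$ means that the ratio tends to one as $F\to\infty$.

At strong drive the onset of the Zeno regime is thus set by the Kerr shift of the drain, and $\Gamma_{\rm opt}/J$ diverges. The exponent $2/3^N$ is tiny for long lattices. This is consistent with the flat current and the optimum of order $J$ found in Ref. [4], although those simulations lie outside the asymptotic regime of Theorem 3.

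The bulk loss enters the proof of Theorem 3 only through $K^N$. Equations (24)–(26) therefore remain valid if $\gamma_b$ tends to zero as a sufficiently small, $N$-dependent power of $1/F$.

**Long lattices.** Theorem 2 also controls the current when the cascade ends before it reaches the drain. Let $\ell$ be the number of columns with $\bar n_d\ge1$, and let

$$
\theta=\frac{4J^2}{4J^2+\gamma_b^2}<1.
$$

**Theorem 4 (optical limiting).** *There are constants $C,s$, depending only on $U,J,\Delta,\gamma_b$, with the following property. If $e<f\le\exp(3^{N-1})$, then for all $\gamma$ and $W$ every steady state satisfies*

$$
j_{\rm out}\le C(\ln f)^s\,\theta^N.\tag{27}
$$

*For large $f$ in this range,*

$$
[1-o(1)]\log_3\ln f\le\ell\le C\ln\ln f.\tag{28}
$$

*Proof.* Insert $\gamma_b\bar n_{d-1}=j_{d-1}-j_d$ into Eq. (22) and use $\gamma_d\ge\gamma_b$. This gives $j_d\le\theta j_{d-1}$.

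Let $L=\lceil\log_3\ln f\rceil$, so that $1\le L\le N-1$. By Eq. (15), $\alpha_{L-1}\le e\sqrt{J/U}$. Theorem 2 and Eq. (22) then give $j_L\le CK^L$. Consequently, for $d\ge L$,

$$
\gamma_b\bar n_d\le j_d\le C(K/\theta)^L\theta^d\le C(\ln f)^s\theta^d,\qquad s=\log_3(K/\theta).
$$

This proves Eq. (27) and the upper bound on $\ell$.

Conversely, Theorem 2 gives $\bar n_d\ge1$ whenever $\alpha_d\ge1+K^{(d+1)/2}$. By Eq. (15), this holds for all $d$ with $3^{d+1}\le\ln f/(C\ln\ln f)$, provided that $C$ and $f$ are large enough. This proves the lower bound. ∎

In the linear lattice every current is proportional to $F^2$. Any repulsive interaction replaces this by a polylogarithmic upper bound, valid up to drives that are doubly exponential in the length.

## V. Conclusions

We have derived the strong-drive currents of both setups of Ref. [4] from the full master equation. For phase imprinting, the mean-field current is correct up to an explicit error that does not depend on the size, the loss or the interaction.

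For the source–drain setup, every steady state follows the cube-root cascade (15) within the error (16). The transmitted current grows as $F^{2/3^N}$. Its dependence on the drain rate approaches the smooth curve (24), with the optimum (26). With bulk loss present, a steady state exists on both sides of this optimum. In a long lattice the penetration depth is of order $\ln\ln F$.

These results have three limits. First, they require $\gamma_b>0$, so the strictly lossless bulk used in much of Refs. [4,7,9] is not covered. Second, the constant $K$ is not optimized, and the asymptotic formulas of Theorem 3 need a drive that is doubly exponential in $N$. They are relevant to short lattices, while Theorem 4 applies to long ones. Third, Theorem 1 does not cover the low fillings at which multiphoton resonances are resolved.

It remains open whether $K^{d+1}$ in Eq. (16) can be replaced by a constant. That would sharpen the penetration depth to $\log_3\ln f+O(1)$.

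## References

1. I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).
2. M. Fitzpatrick, N. M. Sundaresan, A. C. Y. Li, J. Koch and A. A. Houck, Phys. Rev. X **7**, 011016 (2017).
3. G. P. Fedorov et al., Phys. Rev. Lett. **126**, 180503 (2021).
4. T. Mertz, I. Vasić, M. J. Hartmann and W. Hofstetter, arXiv:1601.07451.
5. M. J. Hartmann, Phys. Rev. Lett. **104**, 113601 (2010).
6. A. Biella, L. Mazza, I. Carusotto, D. Rossini and R. Fazio, arXiv:1412.2509.
7. K. Debnath, E. Mascarenhas and V. Savona, arXiv:1706.04936.
8. A. Prem, V. B. Bulchandani and S. L. Sondhi, arXiv:2209.03977.
9. F. Ferrari, F. Minganti, C. Aron and V. Savona, arXiv:2409.12225.
10. H. Susanto, arXiv:0809.3861.
11. P. D. Drummond and D. F. Walls, J. Phys. A **13**, 725 (1980).
12. M. Yao, A. Lingenfelter, R. Belyansky, D. Roberts and A. A. Clerk, Phys. Rev. Lett. **134**, 130404 (2025).
13. V. Popkov and T. Prosen, arXiv:2604.16102.
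14. P. Gondolf, T. Möbus and C. Rouzé, arXiv:2307.13801.
15. P. Costa Rico, P. Gondolf and T. Möbus, arXiv:2512.04066.
16. M. Lemm and T. Möbus, arXiv:2610.01669.
17. M. Janowicz, J. Kaleta, F. Krzyżewski and A. Zembrzuski, arXiv:2610.38464.
18. F. Fagnola and R. Rebolledo, J. Math. Phys. **42**, 1296 (2001).
19. C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).
20. G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).
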